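\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}

\title{The Monodromy of Rational Curves on a Weierstrass Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\P^2$ be the Calabi-Yau threefold defined by a very general Weierstrass equation. Greer counted its section curves over lines by means of a modular form. We determine the monodromy group of these curves in every fiber degree $n$. On the primitive curves it is a Weyl group of type $D$, unless $n$ is a power or twice a power of an odd prime $p\not\equiv 7 \pmod 8$, in which case it is of type $B$. The main step is the irreducibility of the Noether-Lefschetz loci of elliptic surfaces with $p_g=2$. We also correct a multiplicity in the count.
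\end{abstract}

\maketitle

\section{Introduction}
\noindent
We refine the count of rational curves over lines on the elliptic Calabi-Yau threefold over $\P^2$, by determining how the curves are permuted when the threefold varies. Let $\Pi$ be the affine space of pairs $(a,b)$ of ternary forms of degrees $12$ and $18$. A point of $\Pi$ defines a fibration $\pi:X\to\P^2$ with equation
$$y^2=x^3+ax+b.$$
Write $f$ for the class of a fiber and $\ell$ for the class of a line in the zero section. An irreducible curve of class $\ell+nf$ is a section of the elliptic surface $S_L=\pi^{-1}(L)$ over some line $L$. We call $n$ its degree.

\begin{defn}
A section of positive degree is \emph{primitive} if it is not a multiple $m\sigma$, with $m\geq2$, in the Mordell-Weil group of its surface.
\end{defn}

\noindent
Motivated by the conjectures of Huang-Katz-Klemm \cite{hkk}, Greer \cite{g1} used the theorem of Kudla-Millson \cite{km} to express the number $h(n)$ of curves of degree $n$ through a modular form of weight $16$ and theta series of root lattices. He extended this to certain hypersurface bases in \cite{g2}. Zhao \cite{zhao} has recently computed the Gopakumar-Vafa contributions of rigid sections. The finiteness of $h(n)$ goes back to Cox \cite{cox}, who found the codimension of the components of the Noether-Lefschetz locus of elliptic surfaces.

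The number of solutions of an enumerative problem is the degree of a covering, and the Galois group of that covering is a finer invariant. For the $27$ lines on a cubic surface it is the Weyl group of $E_6$, while for the $2875$ lines on a quintic threefold Harris \cite{harris} showed that it is the symmetric group. Here we compute it for all the curves counted by $h(n)$, in all degrees at once.

Monodromy commutes with the group law, so it is determined by its action on the primitive curves, and these come in pairs $\pm\sigma$. Let $\mathsf B_N=\{\pm1\}\wr\mathfrak S_N$ be the group of signed permutations of $N$ pairs. Let $\mathsf D_N\subset \mathsf B_N$ be the kernel of the character $\mathrm{sgn}$ given by the product of the signs. Let $\Theta_i(q)$ be the theta series of the lattice $A_i$.

\begin{theorem}\label{main}
Let $X$ be very general.
\begin{enumerate}
\item[(a)] For $n\geq1$ the curves of degree $n$ form a finite reduced scheme, and $h(n)$ is the coefficient of $q^n$ in
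$$\frac{31}{48}E_4^4+\frac{113}{48}E_4E_6^2+94554\,\Theta_1-46008\,\Theta_1^2-648\,\Theta_2 .$$
\item[(b)] Every $S_L$ has Mordell-Weil group $0$ or $\Z$. The primitive curves of degree $n$ form
$$N(n)=\frac12\sum_{m^2\mid n}\mu(m)\,h(n/m^2)$$
pairs, which lie over distinct lines, and $N(n)>0$ exactly when $n\geq3$.
\item[(c)] For $n\geq 3$, the monodromy group of the primitive curves of degree $n$ is $\mathsf B_{N(n)}$ if $n=p^e$ or $n=2p^e$ for an odd prime $p\not\equiv7\pmod 8$. For all other $n\geq 3$ it is $\mathsf D_{N(n)}$.
\item[(d)] For $j=1,2$ and $n\geq3$, put $\chi_j(n)=-1$ if $n=p^e$ or $2p^e$ for an odd prime $p$ modulo which $-j$ is a square, and $\chi_j(n)=1$ otherwise. The Galois group over $\C(\Pi)$ of the curves of all degrees is the preimage in $\prod_{n\geq3}\mathsf B_{N(n)}$, under $\mathrm{sgn}$, of the group of order four
$$\langle\chi_1,\chi_2\rangle\subset\prod_{n\geq3}\{\pm1\}.$$
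\end{enumerate}
\end{theorem}

\noindent
Thus the curves of degree $n$ form one orbit for each $m\geq 1$ with $m^2\mid n$ and $n/m^2\geq3$, and none of them can be found by radicals. The first two groups are $\mathsf B_{99123408}$ and $\mathsf D_{7259006322}$. The elements $\chi_1$ and $\chi_2$ come from loops around the threefolds whose discriminant curve has a hyperflex or a tritangent line, respectively.

\begin{remark}
Part (a) is Theorem 1.4 of \cite{g1} with one correction, and we take the modular form from there. The flex lines of the discriminant are treated as transverse intersections in \cite{g1}, but they have multiplicity two. This changes the three theta coefficients, and gives $h(3)=198246816$ in place of $198248760$.
\end{remark}

\noindent
The hardest part of Theorem \ref{main} is transitivity. It amounts to the following complement to Cox's theorem.

\begin{theorem}\label{irr}
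For each $n\geq3$, the pairs consisting of a Weierstrass surface over $\P^1$ with $36$ nodal fibers and a primitive section of degree $n$ form a nonempty irreducible family.
\end{theorem}

\noindent
For K3 surfaces the analogous statement follows from the surjectivity of the period map, which fails when $p_g=2$. We use an equivariant class computation to show that every component reaches a boundary where the surface breaks into a rational elliptic surface and a K3 surface. We then connect the boundary points by breaking and regluing. This last technique is borrowed from work on rational curves in Fano varieties \cite{hrs,testa}. The passage from irreducibility to the group, through double transitivity and a simple branch point, follows the method of \cite{harris}. We treat only curves of degree one over the base.

\section{Elliptic Surfaces}
\noindent
For $k\in\{1,2,3\}$, let
$$V_k=H^0(\P^1,\O(4k))\oplus H^0(\P^1,\O(6k)).$$
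We identify $(a,b)\in V_k$ with its Weierstrass surface, and write $a$ and $b$ as polynomials in a coordinate $t$. The values of $(a,b)$ at $0$ and $\infty$ are the pairs of constant and leading coefficients, in $\A^2$. The group $GL_2$ acts on $V_k$. Let $V_k^\circ$ be the open set where $\Delta=4a^3+27b^2$ has simple zeros.

If $z$ is the zero section, the degree of a section is $n(\sigma)=k+\sigma\cdot z$. This is at least $k$ when $\sigma\neq z$, and for $S_L$ it agrees with the degree defined above. We recall some facts from \cite{mir}. Over $V_k^\circ$, orthogonal projection identifies the Mordell-Weil group with the group of Hodge classes $v$ in the even unimodular lattice $\Lambda=\langle f,z\rangle^\perp$, and $v^2=-2n(\sigma)$. In particular the group is torsion-free, and $n(m\sigma)=m^2n(\sigma)$.

Let $W_k(n)$ be the scheme of triples $(a,b,\sigma)$ with $(a,b)\in V_k^\circ$ and $\sigma$ primitive of degree $n$. It is finite and unramified over $V_k^\circ$. Each branch is cut out by the $k-1$ periods of $v$, so it has codimension at most $k-1$. Theorem \ref{irr} says that $W_3(n)$ is irreducible.

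\begin{itemize}
\item For $k=1$ the Mordell-Weil lattice is $E_8$, which has primitive vectors of every degree $n\geq1$. A section of degree one is a pair of polynomials $(x,y)$ of degrees at most $2$ and $3$. Hence $W_1(1)$ is open in the vector space of triples $(x,y,a)$.
\item For $k=2$ we have $\Lambda=U^2\oplus E_8^2$, with root lattices taken negative definite. Eichler's criterion \cite[Prop.~3.3]{ghs} applies to any even lattice containing $U^2$. It says that the orbit of a primitive vector $v$, under the group generated by Eichler transvections, depends only on $v^2$ and on the class of $v/\mathrm{div}(v)$ in the discriminant group. Together with the Torelli theorem and the surjectivity of the period map \cite{huy}, it shows that $W_2(n)$ is nonempty and irreducible for $n\geq2$. The very general member has Picard lattice $U\oplus\langle-2n\rangle$.
\end{itemize}

\noindent
We need one more fact about K3 surfaces. Let $V'\subset V_2$ be the subspace where $\deg a\leq6$ and $\deg b\leq9$. Its general member has a fiber of type $I_0^*$ at infinity.

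\begin{lemma}\label{k3}
Let $Z\subset V'$ be closed and irreducible of codimension at most one. Suppose that its very general member has a nonzero section or a singular point over $\A^1$. Then $Z$ contains a point $(\alpha t^4,\beta t^6)$ with $4\alpha^3+27\beta^2\neq0$.
\end{lemma}
\begin{proof}
Modulo the Borel subgroup fixing infinity, $V'$ is birational to the moduli space of $(U\oplus D_4)$-polarized K3 surfaces, whose transcendental lattice is $T=U^2\oplus E_8\oplus D_4$. Since $D_4$ has no even overlattice, the hypothesis forces the Picard rank to jump along $Z$. So $Z$ is Borel invariant and dominates a divisor $v^\perp$, where $v\in T$ is primitive and $v^2<0$.

By Eichler's criterion we may assume that $v\in E_8\oplus D_4$. Indeed, if $\mathrm{div}(v)=1$ we can take a primitive vector of $E_8$. If $\mathrm{div}(v)=2$ we can take $2(\gamma+u)$, where $\gamma\in D_4^*$ has square $-1$ and $u\in E_8$ is primitive or zero. Hence $v$ is orthogonal to an isotropic plane $I\subset U^2$, and inside $\Lambda$ we have $I^\perp/I\simeq E_8^2$.

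The period map identifies the GIT quotient of $V_2$ with the Baily-Borel compactification, and the boundary curve of type $E_8^2$ consists of the closed orbits of the points $(\alpha t^4,\beta t^6)$ \cite[Ch.~7]{oo}. The set $GL_2\cdot Z$ is closed, because $Z$ is closed and Borel invariant. So it contains these orbits. A point of such an orbit which lies in $V'$ has one of its two degenerate fibers at infinity, and a translation moves the other one to $0$.
\end{proof}

\section{Deformation Theory}
\noindent
Let $\E\subset\A^2\times\P^2$ be the universal Weierstrass cubic. It is a smooth threefold, and $\C^*$ acts on $(x,y,a,b)$ with weights $(2,3,4,6)$. The form $dx\wedge dy\wedge da$ extends to a nowhere vanishing $3$-form on $\E$ of weight $9$. A triple $(a,b,\sigma)$ is a section of the $\E$-bundle associated with $\LL=\O(k)$. Its deformations are governed by the normal bundle $\N_\sigma$ of that section, which has rank $3$. When $\sigma$ avoids the singular points of the fibers, there is an exact sequence
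\begin{equation}\label{normal}
0\to\LL^{-1}\to\N_\sigma\to\LL^4\oplus\LL^6\to0.
\end{equation}
We call $\sigma$ \emph{free} if $\N_\sigma$ is ample. A free triple is unobstructed, and evaluation at any point is a smooth map from its deformation space to $\E$. By generic smoothness, a general deformation is then transverse to any given $\C^*$-invariant divisor of $\E$, and misses any given invariant subset of codimension two.

The next statement is a version of Cox's theorem which allows singular surfaces. The proof adapts an argument of Arbarello-Cornalba \cite{ac}. For a binary form $F$, let $\eps(F)$ be its degree minus its number of distinct zeros, and put $\eps(0)=\infty$.

\begin{prop}\label{free}
Let $Y$ be a component of the scheme of triples $(a,b,\sigma)$ with $\Delta\neq0$ and $\sigma\neq z$. Suppose that its image in $V_k$ has codimension at most $k-1$. Then $\dim Y=9k+3$, so the codimension is exactly $k-1$. The general member of $Y$ is free and lies over $V_k^\circ$.
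\end{prop}
\begin{proof}
Take a general point of $Y$, with $\sigma=(x,y)$, and let $T\subset H^0(\N_\sigma)$ be the tangent space to $Y_{red}$. We have $\dim T\geq9k+3$. By Lemma \ref{strata}, the equation is minimal, $\eps(a^3+cb^2)\leq k$ for all $c\neq0$, and each of $a,b$ has a simple zero where the other does not vanish. Also $y\neq0$, since the $2$-torsion triples depend on only $6k+2$ parameters.

The action of $GL_2$ gives a map $\O(1)^2\to\N_\sigma$, whose image is spanned by the Euler vector and the $t$-derivative. Contracting with the $3$-form gives a map $\nu:\N_\sigma\to\O(9k-2)$, namely
$$\nu(\dot x,\dot y,\dot a)=\det\begin{pmatrix}2x&3y&4a\\x'&y'&a'\\ \dot x&\dot y&\dot a\end{pmatrix}.$$
Let $\Gamma=\{F=0\}$ be the image of $[x:y:a]:\P^1\to\P(2,3,4)$. It is a curve, because $J=a^3/b^2$ is a nonconstant function on it. Let $d$ be the degree of $\P^1\to\Gamma$ and let $d'$ be the degree of $J$ on $\Gamma$, so that $dd'\leq12k$.

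Differentiating $F(x,y,a)=0$ along $Y$ shows that, on $T$, the map $\nu$ equals $\dot F(x,y,a)$ times a fixed nonzero rational function. This has two consequences. First, the kernel of $\nu|_T$ is tangent to the family of triples with the same image $\Gamma$. A minimal triple is determined up to a scalar by its map to $\Gamma$, so this kernel has dimension at most $2d+2$. Second, ratios of elements of $\nu(T)$ are functions on $\Gamma$, so $\dim\nu(T)\leq1+(9k-2)/d$. Therefore
$$9k\leq 2d+\frac{9k-2}{d},$$
which forces $d=1$ or $d\geq(9k-2)/2$.

In the second case $d>k$ and $d'\leq3$. If $d'=1$, then $y^2/b$ is a function of $J$. At a simple zero of $b$ where $a\neq0$, such a function has even order, while $y^2/b$ has odd order. So $d'$ is $2$ or $3$. A branch value $-c\neq0,\infty$ of $J$ on the normalization of $\Gamma$ would give $\eps(a^3+cb^2)\geq d>k$. Hence $J$ is a square or a cube in $\C(t)$. This is impossible, since $J$ has a triple zero and a double pole.

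Thus $d=1$, $\dim T=9k+3$, and $\nu(T)=H^0(\O(9k-2))$. In particular $\nu$ is surjective at every point. So $\N_\sigma$ is an extension of $\O(9k-2)$ by $\O(1)^2$, and it is ample.

Suppose finally that $\Delta$ has a multiple zero $t_0$. It persists along $Y$. Modulo $\mathfrak{gl}_2$, which is killed by $\nu$, every vector in $T$ keeps $t_0$ fixed. If $\sigma(t_0)$ lies in the cuspidal fiber or is a node, then it stays in a single $\C^*$-orbit, so the Euler vector and the deformation vector are dependent at $t_0$. Otherwise $\sigma(t_0)$ is a smooth point of the surface $\{\Delta=0\}\subset\E$, and all three vectors are tangent to that surface. In both cases $\nu(T)$ has a base point at $t_0$, a contradiction.
\end{proof}

\begin{cor}\label{finite}
For very general $X$, every nonzero section of every $S_L$ is free and has $S_L\in V_3^\circ$. The curves of each degree $n\geq1$ form a finite reduced scheme.
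\end{cor}
\begin{proof}
Restriction to a line is a linear surjection $\Pi\to V_3$. So a very general $X$ avoids countably many given invariant subsets of codimension at least three. By Proposition \ref{free}, the remaining triples $(X,L,\sigma)$ of degree $n$ form a smooth variety of dimension $\dim\Pi$. Now apply generic smoothness.
\end{proof}

\begin{lemma}\label{fibers}
Let $Y$ be the free locus in a component of $W_3(n)$. The general fiber of the map $Y\to\A^2$ given by $(a(0),b(0))$ is irreducible.
\end{lemma}
\begin{proof}
The map factors through the normalization $A$ of $\A^2$ in the function field of $Y$. We must show that $A\to\A^2$ has degree one. If not, it is ramified along a curve, because $\A^2$ is simply connected. The branch curve is $\C^*$-invariant.

Restrict $Y\to A$ to the $GL_2$-orbit of a general triple. The stabilizer in $GL_2$ of a nonzero vector is connected, so we obtain a lift to $A$ of the homogeneous map $(a,b):\C^2\to\A^2$. This map is finite, since $a$ and $b$ have no common zero on $\P^1$. The lift is therefore surjective, and the branch curve pulls back to a nonreduced divisor. This contradicts the transversality of a general free triple.
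\end{proof}

\section{Periods}
\noindent
On a convergent sequence of Weierstrass surfaces, sections of bounded degree have a subsequence converging to a stable map of genus $0$. Its horizontal part is a section, which we call the \emph{limit section}. The other nonconstant components cover singular fibers, and away from these the convergence is uniform. We use periods to decide when such components can occur.

A \emph{logarithm} of $\sigma$ over an open set is a holomorphic section $\zeta$ of the Lie algebra $\LL^{-1}$ with $\exp\zeta=\sigma$. Put $\omega=dt\wedge dx/2y$. Let $D$ be a small disc centered at a singular fiber $t=0$, along which the limit surface has at most a rational double point. By simultaneous resolution \cite{bri}, the second homology of a nearby smooth surface over $D$ is spanned by $f$ and the root lattice of the singularity. Monodromy acts on this lattice through the Weyl group.

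Suppose that a section $\sigma$ of such a smooth surface has a small logarithm $\zeta$ along $\partial D$. We can close up $\sigma-z$ along $\partial D$ and project to the root lattice. The result is the \emph{local class} $v$ of $\sigma$. With suitable orientations, Stokes' theorem gives
\begin{equation}\label{stokes}
\oint_{\partial D} g\,\zeta\,dt=\int_v g\,\omega
\end{equation}
for every holomorphic function $g(t)$. If $v=0$, it follows that $\zeta$ extends over $D$, and it is small there by the maximum principle. We can apply this to the difference between $\sigma$ and a local deformation of the limit section. Thus \emph{convergence is uniform near every fiber along which the limit surface is smooth.}

We use two standard descriptions of the right side of (\ref{stokes}). If $\delta$ is a root, then $\int_\delta\omega$ is a reduced equation for the mirror of $\delta$ in the Weyl cover of the versal base \cite{loo}. It is nonzero on smooth surfaces, and quasi-homogeneity of the singularity gives
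\begin{equation}\label{root}
\int_\delta g\,\omega=(g(0)+o(1))\int_\delta\omega .
\end{equation}
If the limit fiber has type $I_r$, let $t_1,\dots,t_r$ be the nearby zeros of $\Delta$. They share a vanishing circle, whose period $\varpi(t)$ is holomorphic and nowhere zero on $D$. A local class is a vector $v\in\Z^r$ with $\sum v_i=0$, and
\begin{equation}\label{Ir}
\int_v g\,\omega=\sum_i v_i\int_0^{t_i}g\,\varpi\,dt.
\end{equation}
Center the coordinate so that $\sum t_i=0$. Up to units, the periods of $\omega$ and $t\omega$ then have leading terms $\sum v_it_i$ and $\sum v_it_i^2$.

Let $r=3$, and suppose that $v$ is not a multiple of a root, so that all $v_i\neq0$. Then \emph{these leading terms have no common zero other than the origin.} Indeed, three distinct $t_i$ would force $v=0$ by Vandermonde, and $t_1=t_2\neq t_3$ would force $v_3=0$.

\begin{lemma}\label{small}
Let $\sigma_i$ be sections of a fixed degree $n>0$, on surfaces in $V_3^\circ$ which converge in $V_3$. Suppose that $\sigma_i$ has a logarithm on the complement in $\P^1$ of finitely many fixed discs in $\A^1$ as above, and that it tends to zero on their boundaries. Then for large $i$, the list of nonzero local classes is none of the following:
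\begin{itemize}
\item empty;
\item one or two multiples of roots;
\item a single class at a fiber of type $I_3$.
\end{itemize}
\end{lemma}
\begin{proof}
The class of $\sigma_i$ in $\Lambda$ is the sum of the local classes, and it has square $-2n$. So the list is not empty, and it has finitely many possible values. The periods of $\omega$ and $t\omega$ on the sum vanish. By (\ref{root}) this excludes the second case, because $1$ and $t$ separate points. The third case is excluded by the observation above.
\end{proof}

\section{Stacks}
\noindent
In this section we prove Theorem \ref{irr}. Fix a component $Y$ of $W_3(n)$, and let $Z\subset V_3$ be the closure of its image. It is an invariant subvariety of codimension two.

\begin{prop}\label{reach}
$Z$ contains a point $(\alpha t^4,\beta t^6)$ with $4\alpha^3+27\beta^2\neq0$.
\end{prop}
\begin{proof}
Suppose not. The diagonal torus of $GL_2$ acts on the coefficients of $t^i$ in $a$ and $b$ with weights $(12-i)x_1+ix_2$ and $(18-i)x_1+ix_2$. The equivariant class $[Z]$ is a symmetric quadratic form in $x_1,x_2$. It is positive at $(1,1)$, where all the weights are positive. The point $(\alpha t^4,\beta t^6)$ is fixed by the subtorus $2x_1+x_2=0$ and is not in $Z$, so $[Z]$ vanishes on that subtorus. Hence
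$$[Z]=\lambda\,(2x_1+x_2)(x_1+2x_2),\qquad\lambda>0 .$$
In particular $[Z]$ is negative at $(1,-1)$.

Split $V_3=V_+\oplus V_0\oplus V_-$ by the sign of the weight at $(1,-1)$. Here $V_0$ records the coefficients of $t^6$ in $a$ and $t^9$ in $b$. The space $V_+\oplus V_0$ is the space $V'$ of Lemma \ref{k3}, and so is $V_0\oplus V_-$ in the coordinate $1/t$. Let $s\in\C^*$ act on each of $V_\pm$ by half the absolute values of the weights, and form the flat limit
$$Z_0=\lim_{s\to0}\ \{(u,c,u'):(s\cdot u,c,u')\in Z\}.$$
It is invariant under the separate scalings of $V_+$ and $V_-$. For this two-dimensional torus, each component has a class $\lambda_0h_+^2+\lambda_1h_+h_-+\lambda_2h_-^2$ with $\lambda_i\geq0$, as one sees by degenerating further to coordinate subspaces. The total class is negative when $h_-=-h_+$. So some component $G$ has $\lambda_1>0$.

Up to a positive factor, $\lambda_1$ is the intersection number of $G$ with $C_+\times\{c\}\times C_-$. Here $c$ is general, and $C_\pm$ are general complete intersection curves in the weighted projective spaces $\P(V_\pm)$. Therefore $G$ dominates $V_0$, and both of its projections to $V'$ have codimension at most one. Both projections lie in $Z$. Indeed, $(s\cdot u,c,u')$ and $(u,c,s\cdot u')$ are in the same torus orbit, and we can let $s\to0$ in either of them.

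A very general point of $G$ thus gives two K3 surfaces. We claim that one of them has a nonzero section or a singular point over $\A^1$. If not, approximate the point by members $(s\cdot u,c,u',\sigma)$ of $Y$ with $s\to0$. Both limit sections are zero, and the convergence is uniform on compact subsets of the two affine lines. So for a fixed large $\rho$, the section $\sigma$ has logarithms on $|t|\leq\rho|s|$ and on $|t|\geq1/\rho$. Over the annulus between them the fibers are smooth, with monodromy $-1$. The first logarithm continues as a single-valued function across the annulus. It differs from the second by a monodromy invariant period, which must be zero. Then $\sigma$ is the exponential of a global section of $\O(-3)$, so $\sigma=z$. This is absurd, and the claim follows.

Lemma \ref{k3} now applies to the closure of one of the projections of $G$. After replacing $t$ by $1/t$ if necessary, it gives the point of $Z$ that we assumed not to exist.
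\end{proof}

\noindent
Let $\mathfrak V$ be the stack of tuples $(C,\LL,a,b)$, where $C$ is a nodal curve of genus $0$, $\LL$ is ample of degree $3$, and $a,b$ are sections of $\LL^4,\LL^6$ with $\Delta\neq0$ at the nodes. It is open in a vector bundle over the stack of pairs $(C,\LL)$. So it is smooth, and the singular curves form a normal crossing divisor $\partial$. The curves with two components are parametrized by pairs
$$(R,K)\in V_1\times V_2,\qquad R(\infty)=K(0),$$
whose common fiber is smooth. Two branches of $\partial$ meet along the chains $(R_1,R_2,R_3)$ of three members of $V_1$.

Let $\mathfrak W\to\mathfrak V$ be the stack of sections. Where $H^1(C,\N_\sigma)=0$, it is smooth over the stack of pairs $(C,\LL)$. At such a point the nodes can be smoothed independently, and there is a unique component of $\mathfrak W$. By (\ref{normal}), every section of a surface in $V_1^\circ$ has $H^1(\N_\sigma)=0$, including the zero section. So when all discriminants are reduced, the vanishing holds for a pair whose section $\sigma_K$ on $K$ is free. It also holds for a chain whose middle section is free.

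\begin{defn}
A point $(R,\sigma_R;K,\sigma_K)$ of $\mathfrak W$ is \emph{good} if $R\in V_1^\circ$, $K\in V_2^\circ$, and $\sigma_K$ is free.
\end{defn}

\begin{prop}\label{good}
The closure $\ov Y$ of $Y$ in $\mathfrak W$ contains a good point.
\end{prop}
\begin{proof}
Let $\ov Z$ be the closure of $Z$ in $\mathfrak V$. Rescaling $t$ specializes the point of Proposition \ref{reach} to a pair with $R=(\alpha t^4,\beta t^6)$, so $\ov Z$ meets $\partial$. Every component $G$ of the intersection has codimension two in $\partial$. It is not contained in the locus of chains, as we check at the end of the proof. Take a very general $(R,K)\in G$, and a sequence in $Y$ converging to it. The limit sections $\sigma_R$ and $\sigma_K$ agree at the node, because the fiber there contains no rational curve. Lemma \ref{strata} gives $\eps(\Delta_K)\leq2$.

\emph{Case 1: $\sigma_K\neq z$.} Suppose that $K\notin V_2^\circ$ or that $\sigma_K$ is not free. By Proposition \ref{free}, $K$ is confined to an invariant subset of codimension at least two, so $G$ is the full preimage of such a subset. Then $\sigma_K$ is nonzero at the node, $R$ is very general, and $R$ can be varied at will with $K$ fixed. But $\sigma_R$ is free, so its value at the node moves, while $K$ has only countably many sections. This contradiction shows that $K\in V_2^\circ$ and that $\sigma_K$ is free.

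For each $(R,\sigma_R)$, the existence of a free section with the required value at the node is a condition of codimension two on $K$. So $G$ dominates $V_1$, and $R\in V_1^\circ$. The convergence is then uniform, and the limit is a good point.

\emph{Case 2: $\sigma_K=z$.} Call $R$ \emph{special} if $R\notin V_1^\circ$, or if a nonzero section of $R$ meets $z$ over $\infty$. The special surfaces form a countable union of proper closed subsets of $V_1$. We claim that $R$ is special, and that $(R,K')\in\ov Z$ for every singular $K'$ with $K'(0)=R(\infty)$.

Suppose first that $K$ is smooth. In the coordinate $t$ of $R$, the approximating sections have logarithms on a fixed neighborhood of $\infty$. These are sections of $\O(-3)$, so they are $O(t^{-3})$. The same holds in the limit, which means that $\sigma_R$ is tangent or equal to $z$ at the node. The nonzero sections of a very general $R$ are transverse to $z$, so tangency at a prescribed point has codimension at least two. If $\sigma_R=z$, then Lemma \ref{small} gives $\eps(\Delta_R)\geq2$, which also has codimension at least two. In both cases $R$ is special and $K$ is unconstrained.

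Suppose next that $K$ is singular. If $R$ were not special, the sections would converge to $z$ uniformly away from the singular points of $K$. This contradicts Lemma \ref{small}, as $\eps(\Delta_K)\leq2$. So $R$ is special, and for fixed $R$ the surface $K$ moves in codimension at most one. The singular surfaces with a given smooth fiber at $0$ form an irreducible hypersurface, since a singularity at a given point $(t,x)$ imposes independent affine linear conditions. This proves the claim.

Now choose $R_3$ which is not special with respect to the point where it will be attached. Choose $R_2$ with the prescribed fibers at $0$ and $\infty$, and with $a(1)=b(1)=b'(1)=0$. These linear conditions make $R_2$ singular, and they can be preserved while the node between $R_2$ and $R_3$ is smoothed. So the chain $(R,R_2,R_3)$ lies in $\ov Z$. Intersect $\ov Z$ with the other branch of $\partial$ at this point, on which $R_3$ is the rational surface. A component of this intersection through the chain has a very general member whose rational surface is not special. By the claim, it falls under Case 1.

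It remains to exclude a component $G$ consisting of chains. It would be a divisor in the locus of chains, with limit sections $(\sigma_1,\sigma_2,\sigma_3)$ which agree at both nodes. A very general chain has no such sections other than zero, by the smoothness of evaluation at free sections. We distinguish three possibilities.

If $\sigma_2\neq z$, the two matching conditions have codimension two. For free $\sigma_2$ this holds because evaluation at two points is smooth. Otherwise $R_2$ lies in an invariant divisor, and either matching is a further condition, as in Case 1.

If $\sigma_2=z$ and $\sigma_1\neq z$, then $R_1$ is special. So $R_2$ and $R_3$ are very general, and $\sigma_3=z$. The argument for smooth $K$ then makes $\sigma_1$ tangent to $z$ at the node, which has codimension two. The case $\sigma_3\neq z$ is symmetric.

If all three sections are zero, there is at most one singular point, of type $A_1$, and Lemma \ref{small} gives a contradiction.
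\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
Call a good point \emph{standard} if $\sigma_R$ has degree one and $\sigma_K$ is primitive of degree $n-1$. Evaluation on $W_1(1)$ is linear in $(x,y,a)$, and $W_2(n-1)$ is irreducible. So the standard points form a nonempty irreducible family of smooth points of $\mathfrak W$. Their smoothings are primitive, because divisibility passes to limit sections. It remains to show that $\ov Y$ contains a standard point.

Start from a good point of $\ov Y$, and write $\sigma_K=d\tau$, where $\tau$ is primitive of degree $m\geq2$. Take very general surfaces $R',R''\in V_1$ with primitive sections $\tau',\tau''$ of degrees $m-1$ and $1$, glued at a general point of $\E$. This configuration is unobstructed, and it smooths to a point of $W_2(m)$. By irreducibility, $(K,\tau)$ can be degenerated to it along a path which avoids any given proper closed subset. We carry $(R,\sigma_R)$ along as follows, after a small deformation of the good point.

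\begin{itemize}
\item If $\sigma_R\neq z$, evaluation on the family of $(R,\sigma_R)$ is a topological fiber bundle over a dense open subset of $\E$. Move the point of attachment to a general point of $R'$, keeping the value of $d\tau$ in that subset, and lift the path.
\item If $\sigma_R=z$, follow the point of attachment as a point of $d\tau\cap z$. Along a general path these intersections remain transverse and lie in smooth fibers. The point ends on $R'$ or on $R''$, away from the node. We let $R$ vary in $V_1^\circ$ with the matching fiber.
\end{itemize}

\noindent
The path consists of smooth points of $\mathfrak W$, so it ends at a chain in $\ov Y$. The sections on the chain are $(\sigma_R,d\tau_2,d\tau_3)$, where $\{\tau_2,\tau_3\}=\{\tau',\tau''\}$. Smooth the first node generally and keep the second. Since $d\tau_3$ is free, this puts no constraint on the new K3 surface with its section. We obtain a good point of $\ov Y$ whose rational surface carries $d\tau_3\neq z$.

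The new K3 section is primitive. Suppose that it is divisible by $e$. The quotient has a limit on the first two components, so $e\mid d$ and the limit on the middle component is $(d/e)\tau_2$. Extending it by $(d/e)\tau_3$ gives an unobstructed chain. Multiplication by $e$ maps the smoothings of that chain onto a subset of full dimension in $Y$. As $Y$ consists of primitive sections, $e=1$.

We may therefore assume that $d=1$ and $\sigma_R\neq z$. Repeat the construction once more. This time $\tau_3=\tau''$ has degree one, so the result is a standard point.
\end{proof}

\begin{cor}\label{rank}
The very general point $(a,b,\sigma)$ of $W_3(n)$ has Mordell-Weil group $\Z\sigma$.
\end{cor}
\begin{proof}
Otherwise the rank is at least two, and there are primitive sections of infinitely many degrees $n'$. They all deform along $W_3(n)$. By Theorem \ref{irr}, the image of each such $W_3(n')$ is dense in $Z$. The standard points of degree $n'$ give a component of $\ov Z\cap\partial$ whose very general K3 surface has Picard lattice $U\oplus\langle2-2n'\rangle$. But $\ov Z\cap\partial$ has only finitely many components.
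\end{proof}

\noindent
Together with Corollary \ref{finite}, this shows that every $S_L$ in a very general $X$ has Mordell-Weil group $0$ or $\Z$. Hence $h(n)=2\sum_{m^2\mid n}N(n/m^2)$, and M\"obius inversion gives the formula in Theorem \ref{main}(b).

\section{Monodromy}
\noindent
For $n\geq3$, let $\mathcal C(n)$ be the variety of triples $(X,L,\sigma)$ with $(S_L,\sigma)\in W_3(n)$. It is irreducible of dimension $\dim\Pi$. Since the Galois group is an inverse limit, we may work with finitely many degrees at a time.

We first describe the ramification of $\mathcal C(n)\to\Pi$ at a free section. Let $L=\{u=0\}$, and expand the equation of $X$ as
$$(a,b)=w_0+uw_1+u^2w_2+\cdots,\qquad w_j\in H^0(\O(12-j)\oplus\O(18-j)).$$
The twists of (\ref{normal}) give connecting maps $w_j\mapsto\kappa(w_j)\in H^1(\O(-3-j))$. These are surjective for $j\leq2$, because $\N_\sigma$ is ample. The branch of $W_3(n)$ through $w_0$ is the zero set of a submersion $\Phi$ with differential $\kappa$. The nearby lines are $\{u=\lambda\}$ with $\lambda\in H^0(\O(1))$, so the scheme of curves on $X$ is given locally by
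\begin{equation}\label{local}
\Phi(w_0+\lambda w_1+\lambda^2w_2+\cdots)=0 .
\end{equation}
By Serre duality, $\kappa(w_1)$ is a symmetric $2\times2$ matrix, and it is the Jacobian of (\ref{local}). For general $w_1$ it is invertible. Hence $N(n)>0$ for $n\geq3$, which completes the proof of Theorem \ref{main}(b).

\begin{prop}\label{D}
The Galois group contains $\prod_{n\geq3}\mathsf D_{N(n)}$.
\end{prop}
\begin{proof}
The condition $\det\kappa(w_1)=0$ defines an irreducible divisor in the free locus of $\mathcal C(n)$. At its general point the matrix has rank one, say with kernel $\C\lambda$. The second order obstruction in (\ref{local}) is $\lambda^3\kappa(w_2)\in H^1(\O(-2))$ plus a term independent of $w_2$. It is nonzero for general $w_2$, so the solution has length two. The divisor therefore maps onto a dense subset of a hypersurface $\mathcal D_n\subset\Pi$, and the smooth variety $\mathcal C(n)$ is simply ramified along it.

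Let $X\in\mathcal D_n$ be very general. By Corollary \ref{rank}, the only primitive sections over $L$ are $\pm\sigma$. We claim that no other line $L'=\{u'=0\}$ contributes to the local monodromy, in any degree $n'$. There are two ways in which it could:
\begin{enumerate}
\item[(i)] $S_{L'}$ is in the closure of the image of $W_3(n')$, and it either lies outside $V_3^\circ$ or has a primitive section of degree $n'$ which is not free;
\item[(ii)] $S_{L'}$ has a free section at which $\mathcal C(n')$ is ramified.
\end{enumerate}
The surfaces in (i) have codimension at least three. Ignore ramification for the moment. By Lemma \ref{lines}, the triples $(X,L,L')$ then have dimension at most $\dim\Pi-1$ in case (i), and at most $\dim\Pi$ in case (ii).

Fix the equation on $L\cup L'$, and vary it by $uu'\theta$, where $\theta$ is a pair of forms of degrees $10$ and $16$. This changes $\kappa(w_1)$ by $u'\kappa(\theta|_L)$, a surjective linear function of $\theta$ of rank three. So ramification over $L$ defines an irreducible hypersurface in the space of $\theta$, whose singular locus is a translate of the kernel of this function. In case (ii) the same is true for $L'$.

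The two kernels are different. Otherwise the first function would kill every $\theta$ vanishing on $L$ or on $L'$. It would then factor through the value of $\theta$ at $L\cap L'$, and have rank at most two. Thus ramification lowers the dimension by one in case (i), and by two in case (ii). Neither case fills $\mathcal D_n$, and the claim follows.

A loop around $\mathcal D_n$ therefore acts as
$$(\sigma_1\ \ \sigma_2)(-\sigma_1\ \ {-\sigma_2}),\qquad\sigma_2\neq\pm\sigma_1,$$
on the primitive curves of degree $n$, and trivially on all other primitive curves.

Curves with $\sigma_2\neq\pm\sigma_1$ lie over distinct lines. For two fixed lines, the triples $(X,\sigma_1,\sigma_2)$ with both sections free form an affine bundle over $Y\times_{\A^2}Y$, where $Y$ is the free locus of $W_3(n)$. The map $Y\to\A^2$ is flat, so this fiber product is irreducible by Theorem \ref{irr} and Lemma \ref{fibers}. Hence monodromy is transitive on the pairs $(\sigma_1,\sigma_2)$. All the reflections displayed above are then in the Galois group, and they generate $\mathsf D_{N(n)}$.
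\end{proof}

\begin{remark}
The proof shows that the hypersurfaces $\mathcal D_n$ are distinct. So no nonempty Zariski open subset of $\Pi$ has reduced schemes of curves in all degrees, and ``very general'' cannot be weakened to ``general'' in Theorem \ref{main}.
\end{remark}

\begin{prop}\label{sign}
The image of the Galois group in $\prod_{n\geq3}\{\pm1\}$ is generated by $\chi_1$ and $\chi_2$.
\end{prop}
\begin{proof}
Since $\Pi$ is simply connected, the image is generated by loops around irreducible hypersurfaces. Let $X_0$ be a very general point of a hypersurface, and let $\gamma$ be the monodromy around a small transverse disc at $X_0$. In each degree, $\mathrm{sgn}(\gamma)=(-1)^\rho$, where $\rho$ is the number of cycles of $\gamma$ on the primitive curves which are stable under $\sigma\mapsto-\sigma$.

Every cycle has a limit line $L$, and a limit section on $S_L\subset X_0$. The surfaces $S_L$ avoid any given invariant subset of codimension at least four. So they have $\eps(\Delta)\leq3$ and no $2$-torsion. For a stable cycle, the limit section equals its negative, and hence is zero. Moreover, each local class is conjugate to its negative under the Weyl group. In $A_2$ such a class is a multiple of a root, and in $A_3$ it is conjugate to $(x,y,-y,-x)$ with $x\geq y\geq0$. By Lemma \ref{small} and the list of fibers in Appendix A, only two possibilities remain:
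\begin{itemize}
\item $S_L$ has three fibers of type $I_2$, and all three local classes are nonzero;
\item $S_L$ has a fiber of type $I_4$, and $y>0$.
\end{itemize}

These strata are nonempty of codimension three in $V_3$. By Lemma \ref{lines}, the corresponding pairs $(X_0,L)$ map birationally to hypersurfaces in $\Pi$, whose general members have just one line of either kind. At such a member, the product of the disc with the dual plane is transverse to the stratum. So the centered zeros of $\Delta$ give coordinates on the Weyl cover of this threefold.

The cycles of $\gamma$ with class $v$ correspond, modulo the Weyl group, to the branches of the curve
$$\int_v\omega=\int_vt\omega=0$$
on which the zeros of $\Delta$ are generically distinct. No such branch lies over the center of the disc, since the irreducible variety $\mathcal C(n)$ has positive dimensional fibers only in codimension at least two. The lattices $A_1^3$ and $A_3$ have no even overlattices. So $v$ is primitive in $\Lambda$ exactly when its coordinates are coprime.

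\emph{Three fibers of type $I_2$.} Let them lie over $t_1,t_2,t_3$, with roots $\delta_i$, and put $s_i=\int_{\delta_i}\omega$. Each relevant Weyl orbit is free, and contains one vector $v=\sum m_i\delta_i$ with all $m_i>0$. By (\ref{root}), the two equations have linear parts $\sum m_is_i$ and $\sum m_it_is_i$. They define one smooth branch, on which no $s_i$ vanishes identically. This branch gives a stable cycle. Thus $\rho$ counts the coprime positive triples with $m_1^2+m_2^2+m_3^2=n$. Exchanging $m_1$ and $m_2$, we find
$$\rho\equiv\#\{(x,y):x,y>0,\ \gcd(x,y)=1,\ 2x^2+y^2=n\}\pmod 2 .$$

\emph{One fiber of type $I_4$.} Put $\alpha=t_1-t_4$, $\beta=t_2-t_3$ and $\eta=t_1+t_4=-t_2-t_3$. For $v=(x,y,-y,-x)$, formula (\ref{Ir}) gives the leading terms
$$x\alpha+y\beta,\qquad(x\alpha-y\beta)\,\eta .$$
They define two distinct lines, so the curve has two smooth branches. One of them is $\{t_1=t_4,\ t_2=t_3\}$. If $x=y$, the other is $\{t_1=t_3,\ t_2=t_4\}$. If $x>y$, the other is tangent to $(y,-x,x,-y)$, whose entries are distinct, and it gives one stable cycle. Hence
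$$\rho=\#\{(x,y):x>y>0,\ \gcd(x,y)=1,\ x^2+y^2=n\}.$$

The discriminants $-4$ and $-8$ have class number one. So for $n\geq3$, the two displayed counts are half the number of square roots of $-2$ and of $-1$ modulo $n$, respectively. Neither $-1$ nor $-2$ is a square modulo $4$. By the Chinese remainder theorem, half the number of square roots of $-j$ is odd exactly when $\chi_j(n)=-1$. The tritangent loops therefore give $\chi_2$, the hyperflex loops give $\chi_1$, and all other loops give $1$.
\end{proof}

\noindent
The elements $\chi_1$ and $\chi_2$ are independent, as one sees at $n=3$ and $n=5$. Propositions \ref{D} and \ref{sign} now give Theorem \ref{main}(d). Part (c) follows, since $-1$ and $-2$ are both nonsquares modulo an odd prime $p$ exactly when $p\equiv7\pmod 8$.

\section{Enumerative Features}
\noindent
It remains to prove the formula in Theorem \ref{main}(a). The $n$-th Noether-Lefschetz number of the family $\{S_L\}$ is computed on the local Weyl covers of the dual plane. Each class $v$ with $v^2=-2n$ contributes the intersection number defined by its two periods, divided by the degree of the cover. Greer \cite[\S\S5--9]{g1} (see also \cite{g2}) deduces from \cite{km} that these numbers are the coefficients of
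$$\varphi(q)=\frac{31E_4^4+113E_4E_6^2}{48}=3-1188\,q+184032\,q^2+198250704\,q^3+\cdots.$$
Only the constant term and the bitangent lines are used to identify this form, so it is not affected by the correction below.

By Corollary \ref{finite}, each section curve contributes $1$, and all other Hodge classes lie in the root lattices of the singular surfaces. The Pl\"ucker formulas give $184032$ bitangents and $1944$ flexes of the discriminant curve.

\begin{itemize}
\item A multiple $m\delta$ of a root has the same zero scheme as $\delta$. These classes contribute $-1188$ to each coefficient of $q^{m^2}$, for a total of $-594(\Theta_1-1)$.
\item At a bitangent, a class with two nonzero components has multiplicity one, by (\ref{root}). The cover has degree $4$, so the total is $\frac{184032}{4}(\Theta_1-1)^2$.
\item At a flex, the classes which are not multiples of roots are counted by $\Theta_2-3\Theta_1+2$. We saw after (\ref{Ir}) that their two periods have leading terms of degrees one and two, with no common zero other than the origin. The multiplicity is therefore two. The cover has degree $6$, so the total is $\frac{2\cdot1944}{6}(\Theta_2-3\Theta_1+2)$.
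\end{itemize}

\noindent
Subtracting these terms and the constant term from $\varphi$, we obtain
\begin{align*}
\sum_{n\geq1}h(n)q^n&=\varphi+94554\,\Theta_1-46008\,\Theta_1^2-648\,\Theta_2-47901\\
&=198246816\,q^3+14518012644\,q^4+\cdots.
\end{align*}
This completes the proof of Theorem \ref{main}.

\section{Appendix A}
\noindent
We collect the dimension counts used above. At a zero of $\Delta$ of order $r\leq4$, the Kodaira types and the singularities of the Weierstrass surface are as follows \cite{mir}.
\begin{itemize}
\item If $a\neq0$ there, the type is $I_r$, with an $A_{r-1}$ singularity.
\item If $a=b=0$ there, the type is $II$, $III$ or $IV$ for $r=2,3,4$. The surface is smooth, has an $A_1$ singularity, or has an $A_2$ singularity, respectively.
\end{itemize}

\begin{lemma}\label{strata}
Fix $c\neq0$ and $e\leq\min(4,2k)$. The locus in $V_k$ where $\eps(a^3+cb^2)\geq e$ has codimension at least $e$. The locus where $\eps(ab)\geq k$ has codimension at least $k$.
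\end{lemma}
\begin{proof}
On the first locus we can choose points $t_i$ at which the form vanishes to order at least $r_i\geq2$, with $\sum(r_i-1)=e$. Then $r_i\leq5$ and $\sum r_i\leq4k$, so the jets of $(a,b)$ modulo the $(t-t_i)^{r_i}$ are independent. Where $a\neq0$, vanishing to order $r$ imposes $r$ independent conditions. Where $a=0$, it says that the orders of $(a,b)$ are at least $(1,1)$, $(1,2)$, $(2,2)$, $(2,3)$ for $r=2,3,4,5$. This is again $r$ conditions. Letting the $t_i$ move gives the first claim.

For the second, the form $ab$ determines a pair of nonzero forms $(a,b)$ up to scaling and finitely many choices. The loci $a=0$ and $b=0$ have codimension greater than $k$.
\end{proof}

\begin{lemma}\label{lines}
Let $\Sigma,\Sigma'\subset V_3$ be invariant locally closed subvarieties, consisting of surfaces with nonconstant $j$-invariant. The triples $(X,L,L')$ with $L\neq L'$, $S_L\in\Sigma$ and $S_{L'}\in\Sigma'$ have dimension at most
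$$\dim\Pi+4-\mathrm{codim}\,\Sigma-\mathrm{codim}\,\Sigma'.$$
\end{lemma}
\begin{proof}
Restriction to $L\cup L'$ is a linear surjection $\Pi\to V_3\times_{\A^2}V_3$. When $j$ is nonconstant, the homogeneous map $(a,b):\C^2\to\A^2$ has finite fibers away from the origin, and its fiber over the origin has dimension at most one. By invariance, the fibers of $\Sigma\to\A^2$ have codimension at least two away from the origin, and at least one over it. The same holds for $\Sigma'$. Hence $\Sigma\times_{\A^2}\Sigma'$ has dimension at most $\dim\Sigma+\dim\Sigma'-2$, which gives the bound.
\end{proof}

\noindent
The surfaces with constant $j$ have codimension greater than three in $V_3$. They do not occur over the general point of a hypersurface in $\Pi$, so the hypothesis of Lemma \ref{lines} holds wherever we have used it.

\end{document}
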